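\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\co}{\operatorname{core}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\title{Cyclicity, permanence and the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Malman's characterization of the
cyclic singular inner functions in $\Po^2(\mu)$, and of the accompanying
permanence theorem. Here $\mu$ consists of a rapidly decreasing radial weight on
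the unit disk and an integrable weight on the circle. Permanence is derived from
the mean value inequality for subharmonic functions, and cyclicity from the
dominated convergence theorem. No harmonic measure estimates or conformal
mappings are needed, and the space does not have to be irreducible. As a
by-product, we obtain a direct proof of Malman's theorem on measures whose
Cauchy integrals have rapidly decaying Taylor coefficients.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The setting}
Let $dA$ and $dm$ be the normalized Lebesgue measures of the unit disk $\D$ and
the unit circle $\T$. Fix a continuous increasing function
$G:(0,1]\to(0,\infty)$ and a non-negative function $w\in L^1(\T)$, and put
\[
d\mu(z)=G(1-|z|)\,dA(z)+w(z)\,dm(z).
\]
The closure of the analytic polynomials in $L^2(\mu)$ is denoted by
$\Po^2(\mu)$. The restriction $f_\D$ to $\D$ of an element $f$ of this space is
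analytic, and the space is called \emph{irreducible} if $f_\D$ always determines
$f$. Two conditions on $G$ will appear. The first one makes $G$ small,
\begin{equation}\label{ExpDec}\tag{ExpDec}
\liminf_{t\to0^+}\,t\log\big(1/G(t)\big)>0,
\end{equation}
and the second one keeps it from being too small,
\begin{equation}\label{LogLog}\tag{LogLogInt}
\int_0^1\log^+\log^+\big(1/G(t)\big)\,dt<\infty.
\end{equation}
The weight $w$ enters the results through the following open set, introduced in
\cite{shift}.

\begin{defn}\textbf{(The core)}
A point of $\T$ belongs to $\co(w)$ if it lies in an open arc $I$ such that
$\int_I\log w\,dm>-\infty$.
\end{defn}

\subsection{Cyclicity and permanence}
For a finite positive Borel measure $\nu$ on $\T$, let
\[
S_\nu(z)=\exp\Big(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\Big),
\quad z\in\D.
\]
If $\nu$ is singular, this is a \emph{singular inner function}. We write
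$[S_\nu]$ for the closure in $\Po^2(\mu)$ of its polynomial multiples, and we
call $S_\nu$ \emph{cyclic} if $[S_\nu]=\Po^2(\mu)$. Our purpose is to give a
simple proof of the following theorem of Malman \cite{shift}.

\begin{mainthm}\label{ThmA}
Let $G$ satisfy \eqref{ExpDec} and \eqref{LogLog}. For a finite positive
singular measure $\nu$ on $\T$, the following are equivalent:
\begin{enumerate}[(i)]
\item $S_\nu$ is cyclic in $\Po^2(\mu)$,
\item $\nu\big(\co(w)\big)=0$.
\end{enumerate}
\end{mainthm}

The implication $(i)\Rightarrow(ii)$ is a special case of the \emph{permanence}
theorem of the same article, which we also prove in full. Below, $\N^+$ is the
Smirnov class of $\D$.

\begin{mainthm}\label{ThmB}
Let $G$ satisfy \eqref{LogLog}, let $\nu$ be a finite positive singular measure
on $\T$, and let $\nu_c$ be its restriction to $\co(w)$. If $f\in[S_\nu]$ and
$f_\D\in\N^+$, then $f_\D\in S_{\nu_c}\N^+$.
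\end{mainthm}

In \cite{shift}, both results are stated for irreducible spaces and under both
conditions on $G$. The second one is stated for $\nu=\nu_c$, when it reads
$[S_\nu]\cap\N^+\subset S_\nu\N^+$. Our proofs make no use of irreducibility, so
we have dropped that hypothesis.

\begin{example}
If $w$ is the characteristic function of a closed set $E\subset\T$, then
$\co(w)$ is the interior of $E$. In the setting of Theorem~\ref{ThmA}, the
function $S_\nu$ is thus cyclic exactly when $\nu$ vanishes on this interior,
whether or not the boundary of $E$ has positive length.
\end{example}

\subsection{An application to Cauchy integrals}
The Taylor coefficients of the Cauchy integral of a measure $\nu$ are the
numbers $\widehat\nu(k)=\int_\T\overline{\zeta}^{\,k}d\nu(\zeta)$, $k\geq0$. In
\cite{shift}, the next result is deduced from the structure theorem for
$\Po^2(\mu)$ proved in \cite{revisiting}. We get it directly from the lemma that
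gives cyclicity.

\begin{mainthm}\label{ThmC}
Let $\nu$ be a complex Borel measure on $\T$ such that
$\widehat\nu(k)=\mathcal{O}\big(e^{-c\sqrt k}\big)$ as $k\to+\infty$, for some
$c>0$. Then $d\nu=g\,dm$ with $g\in L^1(\T)$. Up to a set of $m$-measure zero,
$\{g\neq0\}$ equals the open set $\co(|g|)$, on which $\log|g|$ is locally
integrable.
\end{mainthm}

The applications to de Branges--Rovnyak spaces in \cite{shift} are not revisited
here.

\subsection{Comments on earlier work}

\subsubsection{Malman's proof of permanence}
The long part of the original proof is Theorem~\ref{ThmB}
\cite[Sections 2 and 3]{shift}. A cusped domain adapted to $G$ is constructed,
and its harmonic measure is estimated by the Beurling--Ahlfors theorem. A
generalized maximum principle is then transferred to this domain by a conformal
mapping, and a limit is taken with the help of uniform absolute continuity.

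We instead subtract a Poisson integral from the logarithm of an approximating
polynomial, and extend the positive part of the difference by zero across an arc
of the core. This turns the boundary estimate into an interior estimate for a
subharmonic function, which follows from the mean value inequality by Domar's
argument \cite{domar} for the Levinson--Sj\"oberg $\log\log$ theorem (see also
\cite[Section 2]{logunov}). That argument takes a few lines, and we include it.
The concluding comparison of singular parts is as in \cite{shift}.

\subsubsection{Malman's proof of cyclicity}
The idea of redistributing a small measure under the obstacle $\log^+(1/w)$, and
of using the resulting outer functions, is taken from \cite[Section 4]{shift}
and \cite{revisiting}. Our modification is to treat one compact null set at a
time. Atoms then need no separate attention, and the outer functions converge
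almost everywhere on $\T$. Weak compactness and irreducibility therefore become
unnecessary.

\subsubsection{Related results}
Kriete and MacCluer \cite{km} recognized the roles played in $\Po^2(\mu)$ by the
two conditions on $G$ and by the integrability of $\log w$ on arcs. For the
standard weights $G(t)=t^\alpha$, arcs are replaced by Beurling--Carleson sets.
In that case permanence was proved by Limani and Malman \cite{lm}, and the
cyclic singular inner functions were characterized by Malman \cite{kr}. These
results do not cover weights satisfying \eqref{ExpDec}.

\subsection{Outline}
Section~\ref{SecDomar} contains Domar's estimate. Theorem~\ref{ThmB} is proved
in Section~\ref{SecPerm}, and Theorem~\ref{ThmA} in Section~\ref{SecCyc}.
Section~\ref{SecC}, on which nothing else depends, contains the proof of
Theorem~\ref{ThmC}.

\subsection{Notation and standard facts}\label{SecNot}
We write $D(x,r)$ for the open disk with center $x$ and radius $r$, and
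$\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. We set
\[
L:=\tfrac12\log^+(1/w),
\]
with $L=+\infty$ where $w=0$. Since $w$ is integrable, $x\in\co(w)$ if and only
if $L$ is integrable on an open arc containing $x$.

Only textbook function theory will be quoted, all of it from
\cite[Chapters I and II]{garnett}. Let $P[\,\cdot\,]$ denote the Poisson
integral of a measure or a function. If $\sigma$ is a finite positive measure
and $\sigma'$ is the density of its absolutely continuous part, then
\begin{equation}\label{Ssize}
0\leq-\log|S_\sigma(z)|=P[\sigma](z)\leq\frac{2\sigma(\T)}{1-|z|}
\ \text{ in }\D,\qquad |S_\sigma|=e^{-\sigma'}\ \text{ a.e. on }\T.
\end{equation}
For any finite measure $\eta$, the measures $P[\eta](r\zeta)\,dm(\zeta)$ tend
weak-star to $\eta$ as $r\to1^-$. A non-zero $f\in\N^+$ with boundary function
$f^*$ factors as $BS_\sigma U$, where $B$ is a Blaschke product, $\sigma$ is
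positive and singular, and $\log|U|=P[\log|f^*|]$. Since
$\log|B(r\zeta)|\to0$ in $L^1(\T)$, it follows that
\begin{equation}\label{weakstar}
\log|f(r\zeta)|\,dm(\zeta)\to\log|f^*|\,dm-d\sigma
\quad\text{weak-star, as }r\to1^-.
\end{equation}

If $f$ is analytic in $\D$ and $t=1-|z|$, then the mean value inequality on
$D(z,t/2)$ gives
\begin{equation}\label{eval}
|f(z)|^2\leq\frac{4}{t^2\,G(t/2)}\int_\D|f|^2\,d\mu.
\end{equation}
So convergence in $\Po^2(\mu)$ implies locally uniform convergence in $\D$.
Finally, a function $h\in H^\infty$ is always extended to $\T$ by its radial
limits. Its Fej\'er means converge to it boundedly and $\mu$-almost everywhere.
Hence $h\in\Po^2(\mu)$ and $h\cdot[S_\nu]\subset[S_\nu]$.

\section{Subharmonic functions under a radial majorant}\label{SecDomar}

\begin{lem}[Domar]\label{Domar}
Let $F:(0,1]\to[1,\infty)$ be decreasing and unbounded, with
$\int_0^1\log F\,dt<\infty$. Let $x\in\T$ and $\delta>0$. Suppose that $v\geq0$
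is bounded and subharmonic in $D(x,2\delta)$, and that
\[
v(z)\leq F(1-|z|)\ \text{ if }|z|<1,\qquad v(z)=0\ \text{ if }|z|\geq1.
\]
Then $v\leq C$ in $D(x,\delta)$, where $C$ depends only on $F$ and $\delta$.
\end{lem}

\begin{proof}
Let $t_k>0$ be the length of the interval $\{t:F(t)>2^k\}$. Since
$\sum_{k\geq1}t_k\leq\int_0^1\log_2F\,dt<\infty$, there is an integer
$N=N(F,\delta)$ with $8\sum_{k\geq N}t_k<\delta$.

Outside the annulus $\{1-t_k\leq|z|<1\}$ we have $v\leq2^k$. A circle meets a
disk of radius $r$ in a set of length at most $2\pi r$, so the annulus covers at
most the fraction $2t_k/r$ of the area of such a disk. Put
$M(s)=\sup_{D(x,s)}v$. The mean value inequality on disks of radius $r=8t_k$
gives
\[
M(s)\leq2^k+\tfrac14M(s+8t_k)\quad\text{whenever }s+8t_k\leq2\delta.
\]
Starting at $s=\delta$ and using this for $k=N,\dots,N+n-1$, we obtain
\[
M(\delta)\leq\sum_{j=0}^{n-1}\frac{2^{N+j}}{4^j}+\frac{M(2\delta)}{4^n}.
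\]
As $M(2\delta)$ is finite, letting $n\to\infty$ gives $M(\delta)\leq2^{N+1}$.
\end{proof}

\section{Permanence of singular inner factors}\label{SecPerm}

\subsection{A local harmonic majorant}

\begin{prop}\label{Local}
Let $G$ satisfy \eqref{LogLog}, let $S_\nu$ be a singular inner function, and
let $f\in[S_\nu]$. For every $x\in\co(w)$ there are $\delta>0$ and
$\phi\in L^1(\T)$ such that
\begin{equation}\label{LocalEq}
\log|f(z)|+P[\nu](z)\leq P[\phi](z),\quad z\in\D\cap D(x,\delta).
\end{equation}
\end{prop}

\begin{proof}
Choose $\delta\in(0,1/2)$ so that $L$ is integrable on the open arc
$I=\T\cap D(x,2\delta)$. Scaling $f$ only adds a constant to $\phi$, so we may
assume that $\|f\|_\mu<1$. Take polynomials $p_n$ with $S_\nu p_n\to f$ in
$\Po^2(\mu)$ and $\|S_\nu p_n\|_\mu\leq1$. By \eqref{eval} applied to
$S_\nu p_n$, and by \eqref{Ssize}, we have
\[
\log|p_n(z)|\leq F(1-|z|)\ \text{ in }\D,\quad\text{where }
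F(t):=\frac{2+2\nu(\T)}{t}+\log^+\frac1{G(t/2)}.
\]
Because of \eqref{LogLog}, this $F$ is as required in Lemma~\ref{Domar}. Define
\[
u_n=P\big[1_I\log^+|p_n|\big],\qquad
v_n=\begin{cases}\max\big(\log^+|p_n|-u_n,\,0\big)&\text{in }\D,\\
0&\text{outside }\D.\end{cases}
\]
In $\D$, the function $v_n$ is subharmonic and satisfies $v_n\leq\log^+|p_n|$.
So it is bounded, and $v_n(z)\leq F(1-|z|)$ there. Since $\log^+|p_n|$ is
continuous on $\cD$, the difference $\log^+|p_n|-u_n$ tends to zero at every
point of $I$. Thus $v_n$ is continuous in $D(x,2\delta)$. At points outside $\D$
it satisfies the mean value inequality trivially, being zero there and
non-negative everywhere. Hence $v_n$ is subharmonic in $D(x,2\delta)$, and
Lemma~\ref{Domar} gives $v_n\leq C$ in $D(x,\delta)$, with $C$ independent
of $n$.

Almost everywhere on $I$ we have
$\log^+|p_n|\leq\log^+\big(|p_n|\sqrt w\big)+L\leq|p_n|\sqrt w+L$. Therefore
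\[
\log|p_n|\leq C+u_n\leq P\big[\,C+|p_n|\sqrt w+1_IL\,\big]
\quad\text{in }\D\cap D(x,\delta).
\]
Now let $n\to\infty$. In $\D$ we have $p_n\to f/S_\nu$ pointwise. On $\T$, the
functions $|p_n|\sqrt w=|S_\nu p_n|\sqrt w$ converge in $L^2(\T)$ to
$|f|\sqrt w$. This proves \eqref{LocalEq} with $\phi=C+|f|\sqrt w+1_IL$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmB}}
We may assume that $f_\D\not\equiv0$. Let $f^*$ be the boundary function of
$f_\D$, and $S_\sigma$ its singular inner factor. Fix $x\in\co(w)$, take
$\delta$ and $\phi$ from Proposition~\ref{Local}, and put
$J=\T\cap D(x,\delta)$.

Let $\psi\geq0$ be continuous on $\T$ with compact support in $J$. For $r$ close
to $1$, the inequality \eqref{LocalEq} holds at $z=r\zeta$ for all $\zeta$ in
this support. We integrate it against $\psi(\zeta)\,dm(\zeta)$ and let
$r\to1^-$. Since $\psi$ is arbitrary, \eqref{weakstar} gives the inequality of
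measures
\[
\log|f^*|\,dm-d\sigma+d\nu\leq\phi\,dm\quad\text{on }J.
\]
Its singular part says that $\nu\leq\sigma$ on $J$. Countably many such arcs $J$
cover $\co(w)$, so $\nu_c\leq\sigma$. This means that
$f_\D\in S_{\nu_c}\N^+$. \qed

\section{Cyclicity of singular inner functions}\label{SecCyc}

\subsection{Approximate inverses}
The next lemma does not involve $G$, and the measure in it need not be singular.

\begin{lem}\label{Inverse}
Let $\sigma$ be a finite positive measure carried by a compact nowhere dense
subset $K$ of $\T$ which is disjoint from $\co(w)$. Then there are functions
$h_n\in H^\infty$ such that
\begin{enumerate}[(i)]
\item $|h_n(z)|\leq\exp\big(2\sigma(\T)/(1-|z|)\big)$ in $\D$,
\item $|h_n|^2w\leq\max(1,w)$ almost everywhere on $\T$,
\item $h_nS_\sigma\to1$ pointwise on $\cD\setminus K$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $n$, cut $\T$ at finitely many points outside $K$ into open arcs $I$ of
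length less than $1/n$. If $\sigma(I)=0$, put $a_I=0$. Otherwise $I$ meets $K$,
so $\int_IL\,dm=\infty$. The function $a\mapsto\int_I\min(L,a)\,dm$ then
increases continuously from $0$ to $\infty$, and we choose $a_I$ with
\[
\int_I\min(L,a_I)\,dm=\sigma(I).
\]
Let $f_n$ be the bounded function which equals $\min(L,a_I)$ on each $I$, and
put
\[
h_n(z)=\exp\Big(\int_\T\frac{\zeta+z}{\zeta-z}\,f_n(\zeta)\,dm(\zeta)\Big).
\]
Since $\int_\T f_n\,dm=\sigma(\T)$ and $0\leq f_n\leq L$, properties $(i)$ and
$(ii)$ follow from \eqref{Ssize} applied to the measure $f_n\,dm$.

Fix $z\in\cD\setminus K$. The kernel $(\zeta+z)/(\zeta-z)$ is uniformly
continuous in $\zeta$ on a neighbourhood of $K$, and for large $n$ this
neighbourhood contains all the arcs $I$ with $\sigma(I)>0$. The measures
$f_n\,dm$ and $\sigma$ give the same mass to each $I$, and the lengths of the
arcs tend to zero. So the integrals of the kernel against $f_n\,dm$ converge to
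its integral against $\sigma$, which is $(iii)$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmA}}
If $S_\nu$ is cyclic, then Theorem~\ref{ThmB} applies to $f=1$ and gives
$\nu_c=0$.

Conversely, assume that $\nu\big(\co(w)\big)=0$. By \eqref{ExpDec}, there are
$c,C>0$ such that $G(t)\leq Ce^{-c/t}$ on $(0,1]$. By inner regularity, the
singular measure $\nu$ is a countable sum of measures carried by compact
$m$-null subsets of $\T\setminus\co(w)$. Dividing each term into finitely many
equal parts, we may write
\[
\nu=\sum_{j\geq1}\sigma_j,\qquad\sigma_j(\T)\leq c/4,
\]
where each $\sigma_j\geq0$ is carried by such a set. These sets are nowhere
dense and $\mu$-null.

Fix $j$, and let $h_n$ be given by Lemma~\ref{Inverse} for $\sigma=\sigma_j$.
Then $h_nS_{\sigma_j}\to1$ $\mu$-almost everywhere, and
\[
|h_nS_{\sigma_j}|^2\,G(1-|z|)\leq C\ \text{ in }\D,\qquad
|h_nS_{\sigma_j}|^2\,w\leq1+w\ \text{ a.e. on }\T.
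\]
By dominated convergence, $\|h_nS_{\sigma_j}-1\|_\mu\to0$. Put
$\nu_j=\sum_{i\geq j}\sigma_i$. Multiplying by the bounded function
$S_{\nu_{j+1}}$, we see that $h_nS_{\nu_j}\to S_{\nu_{j+1}}$ in $\Po^2(\mu)$.
Since $\nu_1=\nu$, induction shows that $S_{\nu_j}\in[S_\nu]$ for every $j$.
Finally,
\[
\int_\T|1-S_{\nu_j}|^2\,dm=2-2e^{-\nu_j(\T)}\to0,\quad j\to\infty.
\]
So a subsequence of the $S_{\nu_j}$ tends to $1$ boundedly, everywhere in $\D$
and almost everywhere on $\T$. Thus $1\in[S_\nu]$, and $S_\nu$ is cyclic. \qed

\section{Proof of Theorem~\ref{ThmC}}\label{SecC}

The Fourier coefficients of
$d\nu-\big(\sum_{k\geq0}\widehat\nu(k)\zeta^k\big)dm$ vanish for $k\geq0$, so
$d\nu=g\,dm$ with $g\in L^1(\T)$ by the F.~and M.~Riesz theorem. By the
definition of the core, $\log|g|$ is locally integrable on $\co(|g|)$, and in
particular $g\neq0$ almost everywhere there. It remains to show that $g=0$
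almost everywhere outside $\co(|g|)$.

Suppose not, and put $\epsilon=c^2/16$. After discarding a countable dense
subset of $\T$, we find by inner regularity a compact nowhere dense set $K$,
disjoint from $\co(|g|)$, such that $0<m(K)\leq\epsilon$ and $\log|g|$ is
bounded on $K$. Let $w=1$ on $K$ and $w=|g|$ elsewhere, so that
$\co(w)=\co(|g|)$. Apply Lemma~\ref{Inverse} to this $w$ and to
$d\sigma=1_K\,dm$, and set $q_n=1-h_nS_\sigma$. By $(ii)$ of the lemma and
\eqref{Ssize}, we have
\begin{equation}\label{qn}
|1-q_n|\leq1/e\ \text{ a.e. on }K,\qquad
|q_ng|\leq1+2|g|\ \text{ a.e. on }\T\setminus K.
\end{equation}

By $(i)$ of the lemma, $|q_n(z)|\leq2\exp\big(2\epsilon/(1-|z|)\big)$ in $\D$.
Together with $(iii)$, this shows that $\widehat{q_n}(k)\to0$ for each fixed
$k$. For $k\geq1$, Cauchy's estimate on the circle $|z|=1/(1+s)$, with
$s=\sqrt{\epsilon/k}$, gives
\[
|\widehat{q_n}(k)|\leq2\exp\big(ks+2\epsilon+2\epsilon/s\big)
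=2e^{2\epsilon}\exp\big(\tfrac34c\sqrt k\big).
\]
Consequently, for every integer $j\geq0$,
\[
\int_\T\zeta^jq_n\overline g\,dm
=\sum_{k\geq0}\widehat{q_n}(k)\,\overline{\widehat\nu(k+j)}\to0,
\quad n\to\infty.
\]
Indeed, the terms are $\mathcal{O}(e^{-c\sqrt k/4})$ uniformly in $n$. This
justifies the limit, and also the identity (apply it first to $q_n(r\zeta)$ and
let $r\to1^-$). By $(iii)$, \eqref{qn} and dominated convergence, the part of
the integral over $\T\setminus K$ tends to zero as well. Hence
\begin{equation}\label{onK}
\int_Kp\,q_n\overline g\,dm\to0
\end{equation}
for every analytic polynomial $p$.

These polynomials are dense in $L^2(K,m)$. Indeed, a function orthogonal to
them, extended by zero, is the conjugate of an $H^2$-function which vanishes on
the non-empty open set $\T\setminus K$, and so it is zero. As the functions
$q_n\overline g$ are uniformly bounded on $K$, the limit \eqref{onK} persists
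for all $p\in L^2(K,m)$. Taking $p=1/\overline g$, we get $\int_Kq_n\,dm\to0$.
But $\operatorname{Re}q_n\geq1-1/e$ almost everywhere on $K$ by \eqref{qn}, and
$m(K)>0$. This contradiction proves the theorem. \qed

\end{document}
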